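\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\res}{\mathop{\mathrm{res}}\nolimits}

\begin{document}

\begin{center}
{\bf\Large Topological Charge of the real finite-gap Sine-Gordon solutions
from a trace formula}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents

\section{Introduction. The Topological Charge and its earlier calculations.}

The finite-gap solutions of the Sine-Gordon equation (SG)
$$
u_{tt}-u_{xx}+\sin u=0
$$
go back to the works \cite{KK,IK}. Each of them is determined by a
hyperelliptic curve and a divisor on it. Cherednik \cite{Cher} found which
divisors give real solutions and proved that these solutions are smooth. The
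function $e^{iu}$ is then quasiperiodic, while $u$ itself may drift. The rate
of this drift is the {\bf Density of Topological Charge}.

A formula for it was proposed by Dubrovin and Novikov \cite{DN}, but their
argument covers only nearly degenerate curves (see \cite{Nov}). Grinevich and
Novikov proved the formula in general \cite{GN1,GN2}; see also the surveys
\cite{GN3,GN4}. We know of three proofs. All of them transfer the solution to
a real torus in the Jacobian \cite{DNat,EF}, average along a straight line in
this torus, and then calculate the charges of its basic cycles. The first proof
in \cite{GN2} carries these cycles back to the curve by the inverse Abel map
and counts intersections. The second proof in \cite{GN2} deforms the curve to
a nearly degenerate one. Grinevich and Kaipa \cite{GK} degenerate the
$\Theta$-function by a multiscale limit.

{\bf\Large Problem}: Can the charge be found on the curve itself, knowing
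nothing about the real tori?

We solve this problem by writing down a {\bf bounded} function $h$ such that
\begin{equation}
\label{intro}
u(x,t)=\mbox{(explicit linear function of $x,t$)}+\sum_{j=1}^g h(\gamma_j(x,t)),
\end{equation}
where $\gamma_j$ are the moving points of the divisor. The density is the
coefficient of $x$, divided by $2\pi$. The function $h$ is $\arg\lambda$ minus
the real part of an Abelian integral whose jumps cancel those of $\arg\lambda$,
and (\ref{intro}) is a sum of two residues. From the literature we take only
the construction of the solution. The argument needs no Jacobian, averaging,
description of the real components, intersection indices or deformation of the
curve.

Several ingredients are borrowed. Lemma~\ref{L1} on the position of the divisor
is due to Grinevich and Novikov \cite{GN2}. We prove it again in a few lines
from a polynomial identity familiar in the approach of \cite{KK} (see
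\cite{W} for a recent use). The residue calculation is the usual one for the
velocity of the Abel map \cite{DMN}, applied to a differential of the third
kind. The cancellation of jumps is an analytic counterpart of the Counting
Cycle of \cite{GN2}. Sums of bounded harmonic functions over a divisor are also
used for self-adjoint operators by Sodin and Yuditskii \cite{SY}. What we add is
the function $h$ and the identity (\ref{intro}).

\section{Real finite-gap solutions. Known results.}

\subsection{The linear problem and the spectral data.}

Put $\xi=(x+t)/4$, $\eta=(x-t)/4$. The SG equation is the compatibility
condition \cite{AKNS} for the system
\begin{equation}
\label{lax}
\Psi_\xi=\begin{pmatrix} iu_\xi/2 & 1\\ -\lambda & -iu_\xi/2\end{pmatrix}\Psi,
\qquad
\Psi_\eta=\begin{pmatrix} 0 & -e^{iu}/\lambda\\ e^{-iu} & 0\end{pmatrix}\Psi .
\end{equation}

\begin{definition}
The {\bf density of topological charge} is
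$$
\bar n=\lim_{T\to\infty}\frac{u(x+T,t)-u(x,t)}{2\pi T}.
$$
\end{definition}

Let $\Gamma$ be the compact Riemann surface
$$
\mu^2=R(\lambda)=\lambda\prod_{j=1}^{2g}(\lambda-E_j),
$$
where the roots of $R$ are distinct, $0>E_1>\ldots>E_{2m}$, and
$E_{2j}=\overline{E_{2j-1}}\notin\mathbb R$ for $m<j\le g$. Put
$\rho=\sqrt{E_1\cdots E_{2g}}>0$. The surface has the involutions
$\sigma(\lambda,\mu)=(\lambda,-\mu)$ and
$\tau(\lambda,\mu)=(\bar\lambda,\bar\mu)$. At the branching points $\infty$ and
$0$ we use local parameters $z$ such that
$$
\lambda=z^{-2},\ \ \mu\sim z^{-2g-1}\ \ \mbox{at }\infty;\qquad
\lambda=z^{2},\ \ \mu\sim\rho z\ \ \mbox{at }0.
$$
In both of them $\tau$ acts as $z\mapsto\bar z$.

\begin{definition}
An effective divisor $D$ of degree $g$ on $\Gamma\setminus\{0,\infty\}$ is
{\bf admissible} if some meromorphic differential $\Omega$ has the divisor
$D+\tau D-0-\infty$. We normalize it by $\res_0\Omega=1$,
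$\res_\infty\Omega=-1$.
\end{definition}

\subsection{The Baker-Akhiezer function.}

The following construction \cite{KK,IK,Cher} defines the {\bf real finite-gap
solutions}. Let $D$ be admissible. For all real $x,t$ there is a unique
vector-function $\Psi=(\psi_1,\psi_2)^T$, meromorphic on
$\Gamma\setminus\{0,\infty\}$ with poles bounded by $D$, such that
\begin{equation}
\label{BA}
\Psi=\begin{pmatrix}1+O(z)\\ iz^{-1}(1+O(z))\end{pmatrix}e^{i\xi/z}
\ \ \mbox{at }\infty,\qquad
\Psi=\begin{pmatrix}\phi_1+O(z)\\ iz(\phi_2+O(z))\end{pmatrix}e^{-i\eta/z}
\ \ \mbox{at }0 .
\end{equation}
Here the terms $O(z)$ are holomorphic in $z$, everything depends smoothly on
$(x,t)$, and $\psi_1\equiv1$ for $x=t=0$. The function $\Psi$ satisfies
(\ref{lax}) with a smooth real SG solution $u$, and $e^{iu}=\phi_1/\phi_2$.

We write $\psi=\psi_1$, and $\partial$ stands for either of
$\partial_x,\partial_t$. The matrices in (\ref{lax}) are traceless, so
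$\det(\Psi(\gamma),\Psi(\sigma\gamma))$ does not depend on $x,t$. At the point
$0$ it equals $-2iz\phi_1\phi_2+O(z^2)$. Hence $\phi_1\phi_2$ is constant, and
\begin{equation}
\label{phi}
\partial\phi_1/\phi_1=\tfrac i2\,\partial u .
\end{equation}

\section{Position of the divisor. The topological type.}

We call the intervals $I_k=(E_{2k},E_{2k-1})$, $k=1,\ldots,m$, the {\bf bands}.
They form the part of the negative half-line where $R>0$. The remaining
intervals of $(-\infty,0]$ are the {\bf gaps}. Over a narrow strip around the
real axis, cut along the gaps, $\Gamma$ consists of two sheets $G_{\pm1}$, where
$\mu>0$ on $G_{+1}$ for $\lambda>0$. To reach $I_k$ from the positive half-line
one passes above $2k$ branching points, so
\begin{equation}
\label{sheet}
\mathop{\rm sign}\mu=\pm(-1)^k\quad\mbox{on }G_{\pm1}\mbox{ over }I_k .
\end{equation}

Let the divisor of $\psi$ on $\Gamma\setminus\{0,\infty\}$ be $D(x,t)-D$, where
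$D(x,t)=\sum\gamma_j$ and $\gamma_j=(\lambda_j,\mu_j)$. Consider
$$
\Omega_{x,t}=\psi(\gamma)\,\overline{\psi(\tau\gamma)}\;\Omega,\qquad
\Omega_{0,0}=\Omega .
$$
The exponentials cancel, and the zeroes of $\Omega$ absorb the poles. Thus
$\Omega_{x,t}$ has at most simple poles at $0,\infty$ and no others. Its residue
at $\infty$ is $-1$, so its residue at $0$ is $1$. Its $2g$ zeroes are
$D(x,t)+\tau D(x,t)$; in particular $\deg D(x,t)=g$. The difference
$\Omega_{x,t}-d\lambda/2\lambda$ is holomorphic, so
\begin{equation}
\label{Omega}
\Omega_{x,t}=\frac{\mu-\lambda P(\lambda)}{2\lambda\mu}\,d\lambda ,
\end{equation}
where $P$ is a polynomial of degree less than $g$, continuous in $(x,t)$. It is
real, because $\overline{\tau^*\Omega_{x,t}}$ and $\Omega_{x,t}$ have the same
divisor and the same residues.

\begin{lemma}
\label{L1}
On each band $I_k$ the polynomial $P$ has a constant sign $s_k=\pm1$,
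independent of $x,t$. Put $\varepsilon_k=(-1)^{k-1}s_k$. If $\lambda_j<0$, then
$\gamma_j$ lies over some band $I_k$, on the sheet $G_{\varepsilon_k}$.
\end{lemma}

{\bf Proof}. By (\ref{Omega}), the zeroes of $\mu-\lambda P$ are
$0+D(x,t)+\tau D(x,t)$. Multiplying this function by $\mu+\lambda P$ and
comparing monic polynomials, we get
\begin{equation}
\label{norm}
R(\lambda)=\lambda^2P(\lambda)^2+
\lambda\prod_{j=1}^g(\lambda-\lambda_j)(\lambda-\bar\lambda_j).
\end{equation}
On a band this gives $\lambda^2P^2\ge R>0$, and the first statement follows by
continuity.

If $\lambda_j<0$, then $\mu_j=\lambda_jP(\lambda_j)$ is real. It is not zero,
since otherwise (\ref{norm}) would give $R$ a double root. Hence
$R(\lambda_j)>0$, so $\lambda_j$ lies in a band $I_k$, and
$\mathop{\rm sign}\mu_j=-s_k=\varepsilon_k(-1)^k$. It remains to compare with
(\ref{sheet}). The Lemma is proved.

The collection $(s_1,\ldots,s_m)$ is the {\bf Topological Type} of \cite{GN2}.
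Let $X\subset\Gamma$ be the open set consisting of all points not lying over
$[-\infty,0]$, together with the lift of each band $I_k$ to the sheet
$G_{\varepsilon_k}$. Lemma~\ref{L1} says that {\it the divisor $D(x,t)$ never
leaves $X$}.

\section{Topological charge.}

We use the $a$-cycles of \cite{DN,GN2}. For $k\le m$ the cycle $a_k$ is a narrow
counterclockwise loop on $G_{+1}$ around the segment $[E_{2k-1},0]$. For $j>m$
the cycle $a_j$ is the preimage of a simple arc $l_j$ joining $E_{2j-1}$ to
$E_{2j}$. These arcs are disjoint and symmetric under complex conjugation, and
each meets the real axis at one positive point. The normalized holomorphic
differentials are
$$
\omega^k=i\,\frac{\sum_{j=0}^{g-1}D^k_j\lambda^j}{\mu}\,d\lambda,\qquad
\oint_{a_l}\omega^k=\delta_{kl}.
$$
The numbers $D^k_j$ are real, because $\tau$ reverses every $a$-cycle.

\begin{theorem}[Grinevich and Novikov]
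\label{T}
For every real finite-gap solution the density of topological charge exists and
equals
\begin{equation}
\label{main}
\bar n=\frac12\sum_{k=1}^m(-1)^{k-1}s_k
\left(D^k_{g-1}+\frac{D^k_0}{\sqrt{\prod_{j=1}^{2g}E_j}}\right).
\end{equation}
\end{theorem}

{\bf Proof}. Put $c_j=\sum_{k\le m}\varepsilon_kD^k_j$ and
$$
\omega=\sum_{k=1}^m\varepsilon_k\omega^k
=i\,\frac{\sum_{j=0}^{g-1} c_j\lambda^j}{\mu}\,d\lambda,\qquad
\theta=\frac{d\lambda}{i\lambda}-2\pi\omega .
$$
We first integrate $\Re\theta$, and then sum the result over the divisor.

\begin{lemma}
\label{L2}
There is a bounded function $h$ on $X$ with $dh=\Re\theta$.
\end{lemma}

{\it Proof of Lemma~\ref{L2}}. Let $\Gamma'$ be the part of $\Gamma$ over the
slit plane $\mathbb C\setminus(-\infty,0]$. The form $\omega$ is imaginary along
the positive half-line. So near the lift of this half-line to $G_{+1}$ the form
$\Re\omega$ has a primitive $H$ vanishing on that lift.

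Continue $H$ from there along a half of the arc $l_j$ to a branching point $E$.
By the symmetry of the arc,
$$
H(E)=\pm\tfrac14\oint_{a_j}\omega=0 .
$$
Since $\sigma^*\omega=-\omega$, a turn around $E$ replaces $H$ by
$2H(E)-H=-H$. It also replaces $\mu$ by $-\mu$. These loops generate the
fundamental group of the slit plane punctured at the non-real branching points,
so $H/\mu$ has no monodromy. Thus $H$ defines a single-valued primitive of
$\Re\omega$ on $\Gamma'$. It is bounded: $\omega$ has no poles, so $H$ extends
continuously to the compact bordered surface obtained by cutting $\Gamma$ along
the preimage of $[-\infty,0]$.

On $\Gamma'$ we put
\begin{equation}
\label{h}
h=\arg\lambda-2\pi H,\qquad -\pi<\arg\lambda<\pi .
\end{equation}
This is a bounded primitive of $\Re\theta$. Take a point of $X$ over $I_k$. Go
from the lower bank of the cut at this point to the upper bank, following the
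copy of $a_k$ on the sheet $G_{\varepsilon_k}$. Then $\arg\lambda$ increases by
$2\pi$, and $H$ increases by
$\varepsilon_k\oint_{a_k}\omega=\varepsilon_k^2=1$. So $h$ has the same value on
both banks and extends to $X$. Lemma~\ref{L2} is proved.

\begin{lemma}[Trace Formula]
\label{L3}
For all real $x,t$,
\begin{equation}
\label{trace}
u(x,t)=4\pi\Bigl(c_{g-1}\,\xi+\frac{c_0}{\rho}\,\eta\Bigr)
+\sum_{j=1}^g h(\gamma_j(x,t))+{\rm const}.
\end{equation}
\end{lemma}

{\it Proof of Lemma~\ref{L3}}. Fix $(x_0,t_0)$. Surround the distinct points of
$D(x_0,t_0)$ by small disjoint discs in $X$ whose boundaries avoid $D$, and let
$C$ be the union of these boundaries. On the discs choose a holomorphic function
$f$ with $df=\theta$ and $\Re f=h$. By the argument principle, for $(x,t)$ near
$(x_0,t_0)$ the divisor stays in the discs and
$$
\sum_j f(\gamma_j)=\frac1{2\pi i}\oint_C f\,d\log\psi+{\rm const}.
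$$
In particular this sum is smooth, even if the points $\gamma_j$ collide. The
differential $(\partial\psi/\psi)\,\theta$ is meromorphic on $\Gamma$, with
poles only at $D(x,t)$, $0$ and $\infty$. Differentiating, integrating by parts
and using the residue theorem, we obtain
$$
\partial\sum_j f(\gamma_j)=-\frac1{2\pi i}\oint_C\frac{\partial\psi}{\psi}\,\theta
=(\res_\infty+\res_0)\,\frac{\partial\psi}{\psi}\,\theta .
$$
By (\ref{BA}), (\ref{phi}) and the definition of $\theta$,
\begin{align*}
\mbox{at }\infty:\quad
\frac{\partial\psi}{\psi}&=\frac{i\,\partial\xi}{z}+O(z), &
\theta&=\Bigl(\frac{2i}{z}+4\pi i\,c_{g-1}+O(z)\Bigr)dz,\\
\mbox{at }0:\quad
\frac{\partial\psi}{\psi}&=-\frac{i\,\partial\eta}{z}+\frac i2\,\partial u+O(z), &
\theta&=\Bigl(-\frac{2i}{z}-4\pi i\,\frac{c_0}{\rho}+O(z)\Bigr)dz .
\end{align*}
The two residues are $-4\pi c_{g-1}\,\partial\xi$ and
$\partial u-4\pi(c_0/\rho)\,\partial\eta$. Taking real parts, we see that both
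sides of (\ref{trace}) have the same derivatives. Lemma~\ref{L3} is proved.

The sum in (\ref{trace}) is bounded, and $\xi_x=\eta_x=1/4$. Therefore
$$
u(x+T,t)-u(x,t)=\pi\Bigl(c_{g-1}+\frac{c_0}{\rho}\Bigr)T+O(1).
$$
Dividing by $2\pi T$ we get (\ref{main}). The Theorem is proved.

\section{Appendix. Two further uses of the function $h$.}

Nothing in this section is needed for Theorem~\ref{T}.

{\bf 1. A remainder estimate depending only on the genus.} For all $x,t,T$,
\begin{equation}
\label{bound}
|u(x+T,t)-u(x,t)-2\pi\bar nT|\le4\pi g .
\end{equation}
By (\ref{h}) and (\ref{trace}) it is enough to show that $|H|\le1/2$.

The functions $H\circ\tau$ and $-H$ coincide, because they have the same
differential and vanish over the positive half-line. Also $H\circ\sigma=-H$, so
the jump of $H$ across either lift of a band is $\pm1$. Hence $H=\pm1/2$ on the
banks of the closed bands. At $0$ and $\infty$ we have $H=0$. Inside a gap
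$\omega/d\lambda$ is real, so the normal derivative of $H$ vanishes and $H$
extends harmonically by even reflection.

A maximum of $|H|$ greater than $1/2$ would therefore be an interior maximum of
a harmonic function, and $H$ would be a nonzero constant on a component of
$\Gamma'$. This is impossible, since every component contains a lift of the
positive half-line. This proves (\ref{bound}).

{\bf 2. The charges along the basic cycles.} The known formula
$e^{iu}=\rho^{-1}\prod_j(-\lambda_j)$ (see \cite{GN2}) defines $e^{iu}$ for
every admissible divisor. Consider a closed path of admissible divisors of a
fixed topological type. By Lemma~\ref{L1} its points stay in $X$, where
$d\arg\lambda=dh+2\pi\Re\omega$. The sum $\sum h(\gamma_j)$ returns to its
initial value, so
$$
\frac{\Delta u}{2\pi}=\Re\sum_{k=1}^m\varepsilon_k\,\Delta A^k,\qquad
A^k=\sum_j\int^{\gamma_j}\omega^k .
$$
Along the $l$-th basic cycle of the real torus $\Delta A^k=\delta_{kl}$. Its
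charge is therefore $(-1)^{l-1}s_l$ for $l\le m$ and $0$ for $l>m$, as found in
\cite{GN2,GK}.

\end{document}
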